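\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Mate}{\mathsf{Mate}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Next}{\mathsf{Next}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Weighted Matching and Weighted Vertex Cover\\ in Optimal Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sublinear-time estimation of the maximum weight of a matching and the minimum weight of a vertex cover in general graphs. Without weights, both can be estimated within a factor of $2+\varepsilon$ in time nearly linear in the number of vertices. In non-bipartite graphs, the known reductions from weighted to unweighted matching worsen this ratio to $3+\varepsilon$ or $4+\varepsilon$. We remove this loss. For graphs with $n$ vertices, maximum degree $\Delta$ and average degree $\bar d$, we give:
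\begin{itemize}
\item A $(2+\varepsilon)$-approximation for matching with \emph{arbitrary} positive weights in $\Ot(n+\Delta/\varepsilon^2)$ time, if the adjacency lists are sorted by weight. For unsorted lists and weights in $[1,W]$, the time is $\Ot(n+W\Delta/\varepsilon^2)$.
\item A $(2,\varepsilon n)$-approximation for matching with weights in $[0,1]$. It takes $\Ot((\bar d+1)/\varepsilon^2)$ time with unsorted lists and $O(n\varepsilon^{-2}\log(2/\varepsilon))$ time with matrix queries.
\item A $(2+\varepsilon)$-approximation for vertex cover with arbitrary positive weights in $\Ot(n+\Delta/\varepsilon^3)$ time with sorted lists.
\end{itemize}
For small constant $\varepsilon$, each running time is optimal up to polylogarithmic factors.

The main ingredient is a linear bound on the average query complexity of randomized greedy matching that holds even when whole matchings of edges share their random ranks. It allows us to simulate the local-ratio algorithm of Paz and Schwartzman locally, at a cost that does not depend on the weights.
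\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about estimating the \emph{weight} of a maximum weight matching, or of a minimum weight vertex cover, while reading only a small part of the graph. Classical algorithms approximate both within a factor of two, and for these algorithms weights cost essentially nothing. Is that still true in sublinear time?

The answer depends on how the graph can be accessed. We use the weighted forms of the two standard models.
\begin{itemize}
\item \textbf{The adjacency list model:} A query returns either the degree of a vertex or a chosen entry of its neighbor list, along with the weight of that edge. We call the lists \emph{sorted} if each is in non-increasing order of weight, and \emph{unsorted} if no order is promised. For vertex cover the weights are on the vertices and can be queried, and a sorted list is ordered by the weights of the neighbors.
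\item \textbf{The adjacency matrix model:} A query names two vertices and returns the weight of the edge between them, or zero if there is none.
\end{itemize}

The unweighted problems have been studied for two decades \cite{PR07,NO08,YYI09,ORRR12,KMNT20}. Behnezhad~\cite{Beh21} obtained a $(2+\varepsilon)$-approximation for both in $\Ot(n)$ time, which is optimal up to polylogarithmic factors. Ratios below two are known for matching, but they take polynomially more time \cite{BRRS23,BKS23}.

Much less is known with weights. Nguyen and Onak~\cite{NO08} estimate the maximum weight of a matching up to a small additive error, in time at least exponential in the maximum degree. For near-linear time, the best bounds we can extract from the literature come from combining \cite{Beh21} with one of two reductions.

The first reduction solves an unweighted problem for each weight threshold \cite{CS14,BS15,GMZ16}. In its best form it loses a factor of two, which gives the ratio $4+\varepsilon$. The second is the \emph{unfolding} of Kao, Lam, Sung and Ting~\cite{KLST01}, developed further by Bernstein, Dudeja and Langley~\cite{BDL21}. It replaces each vertex by one copy per unit of weight. This is lossless for bipartite graphs. In general graphs it can inflate the optimum by a factor of $3/2$, which gives the ratio $3+\varepsilon$.

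The ratio $2+\varepsilon$ for general weighted graphs has been reached in other models, by Paz and Schwartzman~\cite{PS17} for streams and by \cite{BDL21} for dynamic graphs. To our knowledge it was not known to be attainable in $\Ot(n)$ time.

We attain it by a local simulation of the algorithm of \cite{PS17}. In its basic form, this \emph{local-ratio algorithm} keeps a value $y_u$ at each vertex, initially zero. When an edge $uv$ arrives, it adds $\max\{0,w_{uv}-y_u-y_v\}$ to both $y_u$ and $y_v$. After all edges have arrived, $\frac12\sum_u y_u$ lies between half the optimum and the optimum. Our main technical result is that, under random arrivals, comparing $y_u$ with a threshold is cheap on average.

\begin{theorem}[see Theorem~\ref{thm:query} for the general statement]\label{thm:intro}
Let $G$ have average degree $\bar d$ and weights in $\{1,\dots,W\}$. Run the local-ratio algorithm for time $T$, with each edge arriving according to an independent Poisson process of rate one. For a uniformly random vertex $u$ and a uniformly random $i\in\{1,\dots,W\}$, a recursive oracle decides whether $y_u\ge i$ after inspecting at most $T\bar d$ arrivals in expectation.
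\end{theorem}

The bound involves neither $W$ nor $n$, and $T=O(\log(2/\varepsilon))$ is enough for our matching algorithms.

\subsection{Applications of the Query-Complexity Bound}

We write $n$, $\Delta$ and $\bar d$ for the number of vertices, the maximum degree and the average degree, and we take $0<\varepsilon\le1$. The notation $\Ot(\cdot)$ suppresses powers of $\log n$. ``With high probability'' (w.h.p.) means with probability $1-1/\poly(n)$, and it refers to both the answer and the running time.

\paragraph{Application 1:} We begin with multiplicative approximation of weighted matching.

\begin{theorem}\label{thm:mult}
In the adjacency list model, the maximum weight of a matching can be $(2+\varepsilon)$-approximated w.h.p.\ in time
\begin{enumerate}
\item[(a)] $\Ot(n+\Delta/\varepsilon^2)$, for sorted lists and arbitrary positive weights;
\item[(b)] $\Ot(n+W\Delta/\varepsilon^2)$, for unsorted lists and weights in a given range $[1,W]$.
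\end{enumerate}
\end{theorem}

Up to logarithmic factors, part (a) equals the unweighted bound of \cite{Beh21}, including its dependence on $\varepsilon$. The term $n$ is needed in order to detect a graph with a single edge. The term $W\Delta$ in part (b) is also needed when $W\le n$, for any constant ratio (Claim~\ref{cl:lower}). In particular, no algorithm can handle arbitrary weights with $o(n^2)$ queries to unsorted lists.

\paragraph{Application 2:} If an additive error is allowed, the order of the lists no longer matters.

\begin{theorem}\label{thm:add}
For unsorted adjacency lists and weights in $[0,1]$, the maximum weight of a matching can be $(2,\varepsilon n)$-approximated w.h.p.\ in time $\Ot((\bar d+1)/\varepsilon^2)$.
\end{theorem}

This too equals the unweighted bound of \cite{Beh21}. Parnas and Ron~\cite{PR07} showed that $\Omega(\bar d)$ queries are necessary for small constant $\varepsilon$, even without weights.

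\paragraph{Application 3:} With matrix queries, the running time has no logarithmic factor in $n$.

\begin{theorem}\label{thm:matrix}
In the adjacency matrix model with weights in $[0,1]$, the maximum weight of a matching can be $(2,\varepsilon n)$-approximated with probability at least $3/4$ in time $O(n\varepsilon^{-2}\log(2/\varepsilon))$.
\end{theorem}

For fixed $\varepsilon<1/4$ this is optimal up to a constant factor, since it takes $\Omega(n)$ queries to find any edge of a hidden perfect matching. The median of $O(\log n)$ runs is correct w.h.p. For comparison, the bound of \cite{Beh21} for unweighted graphs is $\Ot(n/\varepsilon^3)$.

\paragraph{Application 4:} The general form of Theorem~\ref{thm:intro} allows edges to arrive at different rates. We use this to handle weights on the vertices.

\begin{theorem}\label{thm:vc}
For sorted adjacency lists and arbitrary positive vertex weights, the minimum weight of a vertex cover can be $(2+\varepsilon)$-approximated w.h.p.\ in time $\Ot(n+\Delta/\varepsilon^3)$.
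\end{theorem}

For integer weights up to $W$, one can replace each vertex by as many twins as its weight and apply \cite{Beh21}, which takes $\Ot(nW/\varepsilon^2)$ time. Theorem~\ref{thm:vc} removes the dependence on $W$. This is again impossible with unsorted lists; see the end of Section~\ref{sec:vc}.

\subsection{Our Techniques \& Background on Greedy Oracles}

\paragraph{Greedy oracles.} Randomized greedy matching scans the edges in random order and takes each edge whose endpoints are still free. Nguyen and Onak~\cite{NO08} proposed to find the status of one vertex by recursing on earlier edges, in order, until the answer is determined. Yoshida, Yamamoto and Ito~\cite{YYI09} proved that this recursion is small \emph{on average} over the starting points. Behnezhad~\cite{Beh21} used a one-sided oracle, which recurses only at the far endpoint of each edge, and proved that its average cost is $O(\bar d\log n)$. We use the same one-sided oracle, and we also bound its cost summed over all starting points.

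\paragraph{Unfolding with shared ranks.} In the unfolded graph, vertex $u$ has copies $(u,1),(u,2),\dots$, and an edge $uv$ of weight $w$ joins $(u,i)$ to $(v,w+1-i)$ for each $i\le w$. A triangle with weights $2$ unfolds into a $6$-cycle. Randomized greedy finds $8/3$ edges of this cycle in expectation, while the triangle has no matching heavier than $2$.

The overestimate disappears if all copies of an edge are given \emph{the same} rank. In that case the matched copies of $u$ are always $(u,1),\dots,(u,y_u)$, where $y_u$ is exactly the value in the local-ratio algorithm (Lemma~\ref{lem:unfold}). So the greedy oracle, applied to $(u,i)$, decides whether $y_u\ge i$.

\paragraph{The analysis.} With shared ranks, the order on the unfolded graph is far from uniform. The analyses of \cite{YYI09,Beh21} map one permutation to another by changing the ranks of individual edges, and a single copy of an edge can no longer be moved on its own.

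We instead reveal the arrivals one at a time and track a potential. Supermartingale arguments of this kind were used by Dalirrooyfard, Makarychev and Mitrovi\'c~\cite{DMM24} for the query paths of the Pivot algorithm. For a free node $x$, let $g(x)$ be the current rate at which the cost of querying $x$ grows, and let $h(x)$ be the current rate at which $x$ gets matched. The potential is the sum of $g(x)$ over the free nodes.

Each free node affects the potential in two ways. As $x$ becomes more expensive to query, the values $g$ of its free neighbors go up, and this adds to the potential at rate at most $g(x)h(x)$. But $x$ also gets matched at rate $h(x)$, and then its term $g(x)$ leaves the sum. The second effect cancels the first, so the potential does not grow in expectation. The only property of simultaneous arrivals that this calculation needs is that they form a matching.

\section{Preliminaries}\label{sec:prelim}

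The input $G=(V,E)$ is a simple graph with $m$ edges. We write $\mu$ for the maximum weight of a matching and $\nu$ for the minimum weight of a vertex cover. An estimate $\widetilde\mu$ is an $(\alpha,\varepsilon n)$-approximation if $\mu/\alpha-\varepsilon n\le\widetilde\mu\le\mu$, and an $\alpha$-approximation if this holds without the additive term. An estimate $\widetilde\nu$ is an $\alpha$-approximation if $\nu\le\widetilde\nu\le\alpha\nu$. For a positive integer $a$, let $\overline a$ be the least power of two that is at least $a$, so that $a\le\overline a<2a$.

Arithmetic on reals, including floors and logarithms, takes unit time, as does drawing a uniform real from $[0,1]$. We use the Chernoff--Hoeffding bounds and the following standard fact. Suppose that independent Poisson processes with rates $\lambda_c$ run for time $T$, and let $\Lambda=\sum_c\lambda_c$. Then the total number of points is Poisson with mean $\Lambda T$. Given this number, the labels of the points in order of time are independent, and each equals $c$ with probability $\lambda_c/\Lambda$.

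We set $\delta:=\varepsilon/15$ throughout.

\section{Average Query-Complexity with Shared Ranks}\label{sec:query}

All of our algorithms simulate a process of the following form. We say ``nodes'' for its vertices, to keep them apart from the vertices of $G$.

\begin{definition}[Clocked graph]\label{def:clocked}
A \emph{clocked graph} has a finite set $X$ of nodes and a finite set $C$ of \emph{clocks}. Each clock $c$ has a rate $\lambda_c>0$ and a matching $M_c$ on $X$, which may be empty. Let $p_c(x)$ be the partner of $x$ in $M_c$, or $\bot$ if there is none. Each node $x$ \emph{listens} to a set $C(x)\subseteq C$ that includes every clock $c$ with $p_c(x)\ne\bot$. We write
$$\lambda(x):=\sum_{c\in C(x)}\lambda_c\qquad\text{and}\qquad\Lambda:=\sum_{c\in C}\lambda_c.$$
\end{definition}

A node may listen to clocks that cannot match it. This accounts for edges that an algorithm reads only to find that they are too light.

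Each clock $c$ \emph{rings} at the points of an independent Poisson process of rate $\lambda_c$. We write $(c,s)$ for a ring of $c$ at time $s$. Ring times are distinct with probability one. In the \emph{greedy process}, all nodes start free, and a ring of $c$ matches every pair of $M_c$ whose two nodes are free. A node is \emph{free at time $t$} if no ring strictly before $t$ has matched it. We stop the process at a fixed time $T$.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{The oracle $\Mate(x,t)$.}\label{alg:oracle}
\For{each ring $(c,s)$ with $c\in C(x)$ and $s<t$, in increasing order of $s$}{
\lIf{$p_c(x)\ne\bot$ and $\Mate(p_c(x),s)=\bot$}{\Return $p_c(x)$}
}
\Return $\bot$
\end{algorithm}

\smallskip
We say that each iteration of the loop \emph{inspects} its ring.

\begin{observation}\label{obs:oracle}
$\Mate(x,t)$ returns $\bot$ if $x$ is free at time $t$, and otherwise returns the node matched to $x$. Its own loop inspects exactly the rings $(c,s)$ such that $c\in C(x)$, $s<t$, and $x$ is free at time $s$.
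\end{observation}
\begin{proof}
Use induction on the number of rings before $t$. If $x$ is free at the time $s$ of a ring of $c$, this ring matches $x$ exactly when $p_c(x)$ exists and is free at time $s$. By the induction hypothesis, this is what the oracle tests. Clocks outside $C(x)$ cannot match $x$. So the loop stops at the ring that matches $x$ if there is one before $t$, and otherwise runs to its end.
\end{proof}

Let $Q(x,t)$ be the number of inspections made by $\Mate(x,t)$ and all of its recursive calls. Nothing is cached, and repeated inspections are counted each time. Put $Q(\bot,t):=0$. The main result of this section is the following.

\begin{theorem}\label{thm:query}
For every clocked graph and every $T>0$,
$$\E\Big[\sum_{x\in X}Q(x,T)\Big]\le T\sum_{x\in X}\lambda(x).$$
\end{theorem}

The right-hand side is the expected cost of letting every node read its own rings once, without any recursion. On average, then, stopping early pays for all of the recursive calls.

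We may assume that $C\neq\emptyset$. The costs depend only on the order in which the clocks ring, so we pass to discrete time. Let $c_1,c_2,\dots$ be independent random clocks, each equal to $c$ with probability $\lambda_c/\Lambda$. After the first $k$ of them have rung, let $F_k$ be the set of free nodes and let $Q_k(x)$ be the cost of querying $x$, with $Q_k(\bot)=0$. Then $F_0=X$ and $Q_0\equiv0$. By Observation~\ref{obs:oracle},
\begin{equation}\label{eq:rec}
Q_{k+1}(x)-Q_k(x)=
\begin{cases}
1+Q_k(p_{c_{k+1}}(x))&\text{if $x\in F_k$ and $c_{k+1}\in C(x)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Define
$$g_k(x):=\sum_{c\in C(x)}\lambda_c\big(1+Q_k(p_c(x))\big)\qquad\text{and}\qquad\Psi_k:=\sum_{x\in F_k}g_k(x).$$
Write $\E_k$ for expectation conditioned on $c_1,\dots,c_k$. Averaging (\ref{eq:rec}) over $c_{k+1}$ gives
\begin{equation}\label{eq:drift}
\E_k[Q_{k+1}(x)-Q_k(x)]=g_k(x)/\Lambda\qquad\text{for all }x\in F_k.
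\end{equation}

\begin{lemma}\label{lem:potential}
For every $k\ge0$, we have $\E_k[\Psi_{k+1}]\le\Psi_k$.
\end{lemma}

We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:query} via Lemma~\ref{lem:potential}]
By (\ref{eq:rec}) and (\ref{eq:drift}), step $k+1$ increases $\sum_xQ_k(x)$ by $\E[\Psi_k]/\Lambda$ in expectation. By Lemma~\ref{lem:potential}, $\E[\Psi_k]\le\Psi_0=\sum_x\lambda(x)$. Hence, for each fixed $K$,
$$\E\Big[\sum_xQ_K(x)\Big]\le\frac K\Lambda\sum_x\lambda(x).$$
Given that there are $K$ rings before time $T$, their clocks are distributed as $c_1,\dots,c_K$, and $Q(x,T)=Q_K(x)$. The expected number of rings is $\Lambda T$, which gives the bound.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:potential}}

Fix $c_1,\dots,c_k$. For $x\in F_k$, let
$$h(x):=\sum_{c:\ p_c(x)\in F_k}\lambda_c$$
be the total rate of the clocks that would match $x$ if they rang next. Since $F_{k+1}\subseteq F_k$ and $g_{k+1}\ge g_k$ pointwise,
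\begin{equation}\label{eq:split}
\Psi_{k+1}-\Psi_k\ \le\ \underbrace{\sum_{x\in F_k}\big(g_{k+1}(x)-g_k(x)\big)}_{\text{gain}}\ -\ \underbrace{\sum_{x\in F_k\setminus F_{k+1}}g_k(x)}_{\text{loss}}.
\end{equation}
The next two claims show that the gain and the loss have the same expectation, which proves the lemma.

\begin{claim}
The expected loss is $\frac1\Lambda\sum_{x\in F_k}h(x)g_k(x)$.
\end{claim}
\begin{proof}
A node $x\in F_k$ is matched in step $k+1$ exactly when $p_{c_{k+1}}(x)\in F_k$. This has probability $h(x)/\Lambda$.
\end{proof}

\begin{claim}
The expected gain is $\frac1\Lambda\sum_{x\in F_k}h(x)g_k(x)$.
\end{claim}
\begin{proof}
Let $D(z):=Q_{k+1}(z)-Q_k(z)$. By (\ref{eq:rec}), $D(z)=0$ unless $z\in F_k$. Also, $x$ listens to every clock under which it has a partner. So the gain equals
$$\sum_{x\in F_k}\ \sum_{c:\ p_c(x)\in F_k}\lambda_c\,D(p_c(x))
\ =\ \sum_{z\in F_k}D(z)\sum_{c:\ p_c(z)\in F_k}\lambda_c
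\ =\ \sum_{z\in F_k}D(z)h(z).$$
The first equality holds because each $M_c$ is a matching, so that $z=p_c(x)$ if and only if $x=p_c(z)$. Now take expectations and apply (\ref{eq:drift}).
\end{proof}

\subsection{Local Ratio as a Greedy Process}\label{sec:unfold}

In this subsection $G$ has non-negative integer weights $w_e$. Give each vertex $u$ an integer \emph{height} $H_u\ge0$ that is at least the weight of every edge at $u$. The \emph{unfolding} of $G$ \cite{KLST01} has the nodes $(u,i)$ with $1\le i\le H_u$. For each edge $e=uv$ it has the matching
$$M_e:=\big\{\{(u,i),(v,w_e+1-i)\}\ :\ 1\le i\le w_e\big\}.$$
We make it a clocked graph by giving each edge $e$ of $G$ a single clock, of rate one, with the matching $M_e$. The listening sets do not affect the greedy process, and we choose them separately for each application.

Consider any finite sequence of edges, with repetitions allowed. Recall that the local-ratio algorithm processes $e=uv$ by adding the \emph{increment} $\gamma=\max\{0,w_e-y_u-y_v\}$ to $y_u$ and to $y_v$.

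\begin{lemma}\label{lem:unfold}
If the greedy process and the local-ratio algorithm process the same sequence of edges, then $(u,i)$ is matched if and only if $i\le y_u$. Moreover, $y_u\le H_u$.
\end{lemma}
\begin{proof}
Both statements hold initially. Suppose that they hold just before $e=uv$ is processed. The $i$-th pair of $M_e$ has two free nodes exactly when $i>y_u$ and $w_e+1-i>y_v$, that is, when $y_u<i\le w_e-y_v$. There are $\gamma$ such values of $i$. If $\gamma>0$, the newly matched copies of $u$ are those numbered $y_u+1,\dots,w_e-y_v=y_u+\gamma$. Their partners are the copies of $v$ numbered $y_v+1,\dots,w_e-y_u=y_v+\gamma$. Both new values of $y$ are at most $w_e$.
\end{proof}

Thus the number of matched nodes is $Y:=\sum_uy_u$. The next lemma is the guarantee of Paz and Schwartzman~\cite{PS17}; see also \cite{GW19}. We include the short proof.

\begin{lemma}[\cite{PS17}]\label{lem:ps}
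For every sequence of edges, $Y\le2\mu$. Also, $Y$ is at least the weight of any matching whose edges all occur in the sequence.
\end{lemma}
\begin{proof}
Once $uv$ has been processed we have $y_u+y_v\ge w_{uv}$, and the values never decrease. Summing over the edges of a matching proves the second statement.

For the first, scan the steps with positive increment from last to first. Keep a step if its edge is disjoint from the edges kept so far. The kept edges form a matching. If a step on $uv$ with increment $\gamma>0$ is kept, then $w_{uv}=\gamma+y_u+y_v$, where the values are those just before that step. So $w_{uv}$ is at least $\gamma$ plus the increments of all earlier steps whose edge touches $u$ or $v$. Every step with positive increment is either kept or touches the edge of a later kept step. The matching therefore weighs at least the sum of all increments, which is $Y/2$.
\end{proof}

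\begin{corollary}\label{cor:value}
Let $T=\ln(1/\delta)$, and let $\sigma$ be the expected number of matched nodes of the unfolding at time $T$. Then $(1-\delta)\mu\le\sigma\le2\mu$.
\end{corollary}
\begin{proof}
Each edge of a fixed optimal matching rings before time $T$ with probability $1-\delta$. Apply Lemmas~\ref{lem:unfold} and~\ref{lem:ps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Take $H_u=W$ for every $u$, and let $(u,i)$ listen to all edges at $u$. Then $|X|=nW$ and $\sum_x\lambda(x)=2mW$. By Lemma~\ref{lem:unfold}, $\Mate((u,i),T)\ne\bot$ exactly when $y_u\ge i$. By Theorem~\ref{thm:query}, the expected cost at a uniformly random node is at most $T\cdot2mW/(nW)=T\bar d$.
\end{proof}

\section{The Final Algorithms for the Adjacency List Model}\label{sec:list}

In this section we assume that $\varepsilon\ge1/n$, and in Theorem~\ref{thm:mult}(b) that $W\le n$. Otherwise the stated time is enough to read the whole graph and run the local-ratio algorithm, or the vertex cover algorithm of Bar-Yehuda and Even~\cite{BE81}. For the multiplicative results we first read all degrees, and we output zero if there are no edges.

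We cannot afford to generate all the rings, so we generate them as the oracle asks for them. This requires the following kind of access.

\begin{definition}\label{def:access}
A clocked graph with stopping time $T$ is \emph{accessible} if $|X|$, $|C|$ and $\Lambda T$ are at most $\poly(n)$, and the clocks are arranged in non-empty \emph{groups} such that:
\begin{enumerate}
\item Every clock belongs to exactly two groups.
\item Every set $C(x)$ is a disjoint union of $O(\log n)$ groups.
\item Each of the following takes $\polylog n$ time and queries to $G$: listing the groups of a node; computing the total rate of a group; drawing a clock from a group with probability proportional to its rate, together with the name of its other group; and computing $p_c(x)$ for a drawn clock $c$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:impl}
In an accessible clocked graph, $\Mate(x,T)$ can be run on freshly drawn rings in expected time $\Ot(1+\E[Q(x,T)])$.
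\end{lemma}

The proof is in Appendix~\ref{app:impl}. It is a continuous-time version of the lazy rank generation of \cite{ORRR12,Beh21}.

Our estimators are built from independent \emph{trials}. Let $X_0\subseteq X$ be a set of known size from which we can sample uniformly in $\polylog n$ time. A node of $X_0$ \emph{scores} if it is matched at time $T$ and, together with its mate, passes a fixed constant-time test. Until Section~\ref{sec:vc} we take $X_0=X$, and the test always passes. Let $\sigma$ be the expected number of scoring nodes, and let
$$B:=|X_0|+T\sum_{x\in X}\lambda(x).$$
A trial picks a uniform $x\in X_0$, runs $\Mate(x,T)$ on fresh rings, and succeeds if $x$ scores.

\begin{lemma}\label{lem:estimate}
In an accessible clocked graph, a trial succeeds with probability $p=\sigma/|X_0|$ and takes expected time $\Ot(B/|X_0|)$. If $\sigma>0$, then w.h.p.\ we can compute $\widetilde\sigma\in(1\pm\delta)\sigma$ in time $\Ot(B/(\delta^2\sigma))$.
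\end{lemma}
\begin{proof}
The first sentence follows from Lemma~\ref{lem:impl} and Theorem~\ref{thm:query}.

For the second we use a standard stopping rule \cite{DKLR00}. Run trials until $k=\Theta(\delta^{-2}\log n)$ of them have succeeded. If this takes $R$ trials, output $\widetilde\sigma=k|X_0|/R$. If $\widetilde\sigma>(1+\delta)\sigma$, then the first $\lfloor k/((1+\delta)p)\rfloor$ trials have at least $k$ successes, while at most $k/(1+\delta)$ are expected. If $\widetilde\sigma<(1-\delta)\sigma$, then the first $\lfloor k/((1-\delta)p)\rfloor$ trials have fewer than $k$ successes, while at least $k/(1-\delta)-1\ge(1+\delta/2)k$ are expected. By the Chernoff bound, both events have probability $e^{-\Omega(\delta^2k)}$.

We have $\E[R]=k/p$, and whether a trial is run depends only on the earlier trials. So the expected total time is $(k/p)\cdot\Ot(B/|X_0|)=\Ot(B/(\delta^2\sigma))$. Finally, interleave $\Theta(\log n)$ independent executions and stop when one of them finishes. Each finishes within twice its expected time with probability at least $1/2$, and w.h.p.\ all of their answers are accurate.
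\end{proof}

\subsection{Proof of Theorem~\ref{thm:mult}: Multiplicative Approximation}

In both parts we choose a unit $\kappa$, round the weights to $a_e:=\lfloor w_e/\kappa\rfloor$, and unfold the rounded graph with $T=\ln(1/\delta)$. Let $\widehat\mu$ be the maximum $a$-weight of a matching, and let $A:=\sum_ea_e$. The edges can be partitioned into at most $2\Delta$ matchings, so
\begin{equation}\label{eq:A}
A\le2\Delta\widehat\mu.
\end{equation}
The unit will satisfy
\begin{equation}\label{eq:round}
(1-\delta)\mu\le\kappa\widehat\mu\le\mu.
\end{equation}
After we compute prefix sums of the heights, a uniform node can be sampled in $O(\log n)$ time. The algorithm obtains $\widetilde\sigma$ from Lemma~\ref{lem:estimate} and outputs
$$\widetilde\mu:=\frac{\kappa\widetilde\sigma}{2(1+\delta)}.$$
By Corollary~\ref{cor:value} and (\ref{eq:round}), w.h.p.
$$\mu\ \ge\ \widetilde\mu\ \ge\ \frac{(1-\delta)^3}{1+\delta}\cdot\frac\mu2\ \ge\ (1-4\delta)\frac\mu2\ \ge\ \frac{\mu}{2+\varepsilon}.$$
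Since $\sigma\ge\widehat\mu/2$, the time after preprocessing is $\Ot(B/(\varepsilon^2\widehat\mu))$. It remains to choose the unit, the heights and the listening sets, and to bound $B$.

\paragraph{(a) Sorted lists.} Read the first entry of every list to find the largest weight $w_{\max}$, and let $\kappa:=\delta w_{\max}/n$. Rounding costs any matching at most $n\kappa=\delta w_{\max}\le\delta\mu$, which proves (\ref{eq:round}). Discard the edges with $a_e=0$. Let $H_u$ be the largest rounded weight at $u$, or zero if no edge remains there.

A group consists of the edges at one vertex that have the same value of $\overline{a_e}$. As $a_e\le n/\delta$, each vertex has $O(\log n)$ groups. Each group is an interval of a sorted list, so binary search finds all groups in $\Ot(n)$ time. Node $(u,i)$ listens to the edges $e$ at $u$ with $\overline{a_e}\ge i$. These form a union of groups, and they include every edge that can match $(u,i)$. The clocked graph is therefore accessible.

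At most $2\overline{a_e}\le4a_e$ nodes listen to the edge $e$, and $|X|=\sum_uH_u\le2A$. By (\ref{eq:A}), $B\le(2+4T)A=O(T\Delta\widehat\mu)$. The total time is $\Ot(n+\Delta/\varepsilon^2)$.

\paragraph{(b) Unsorted lists.} Let $\kappa:=\delta$. As $w_e\ge1$, we have $\kappa a_e\ge(1-\delta)w_e$, which proves (\ref{eq:round}). Give every non-isolated vertex the height $H:=\lfloor W/\delta\rfloor$, and every isolated vertex the height zero. The edges at $u$ form one group, and every node $(u,i)$ listens to this group. This clocked graph is accessible.

Every edge has $a_e\ge1/(2\delta)$, so $H\le2Wa_e$. Hence $|X|\le\sum_x\lambda(x)=2mH\le4WA$, and (\ref{eq:A}) gives $B=O(TW\Delta\widehat\mu)$. The total time is $\Ot(n+W\Delta/\varepsilon^2)$. This completes the proof of Theorem~\ref{thm:mult}. \qed

\medskip
We now show that the factor $W$ in part (b) is unavoidable.

\begin{claim}\label{cl:lower}
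Let $\alpha\ge1$, $2\alpha\le W\le n$ and $1\le\Delta\le n/2$. For unsorted lists, maximum degree $\Delta$ and weights in $\{1,W\}$, any algorithm that $\alpha$-approximates $\mu$ with probability at least $2/3$ makes $\Omega(W\Delta/\alpha)$ queries.
\end{claim}
\begin{proof}
Let $k=\lfloor W/(2\alpha)\rfloor$ and $r=\max\{k,\Delta\}$. Take $k$ left vertices and $r$ right vertices. Join left vertex $i$ to the right vertices $i+1,\dots,i+\Delta$ modulo $r$, and pad the graph with isolated vertices. If all weights are one, then $\mu\le k$. If one uniformly random edge instead has weight $W$, with the lists in the same order, then $\mu\ge2\alpha k$. An $\alpha$-approximation tells these cases apart. For fixed random choices of the algorithm, the two executions agree unless the execution on unit weights reads the chosen edge. With $q$ queries this has probability at most $q/(k\Delta)$, so $q\ge k\Delta/3$.
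\end{proof}

\subsection{Proof of Theorem~\ref{thm:add}: Multiplicative-Additive Approximation}\label{sec:add}

Let $H:=\lceil1/\delta\rceil$, $a_e:=\lfloor Hw_e\rfloor$ and $T:=\ln(1/\delta)$. Unfold the rounded graph with all heights equal to $H$, and let $(u,i)$ listen to all edges at $u$. With one group per non-isolated vertex, this clocked graph is accessible without any preprocessing. Here $B/|X|=1+T\bar d$, so a trial takes expected time $\Ot(\bar d+1)$.

Let $p=\sigma/(nH)$ be the success probability of a trial, and let $\widehat\mu$ be the maximum $a$-weight of a matching. A matching has at most $n/2$ edges, so $\mu-\delta n/2\le\widehat\mu/H\le\mu\le n/2$. Corollary~\ref{cor:value} then gives
\begin{equation}\label{eq:add}
\frac\mu2-\frac{\delta n}2\ \le\ \frac{pn}2\ \le\ \mu.
\end{equation}
Run $O(\delta^{-2}\log n)$ trials, and let $\widetilde p$ be the fraction that succeed. By Hoeffding's inequality, $|\widetilde p-p|\le\delta$ w.h.p. Output $\widetilde\mu:=(\widetilde p-\delta)n/2$. By (\ref{eq:add}),
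$$\mu/2-\varepsilon n\ \le\ \mu/2-3\delta n/2\ \le\ \widetilde\mu\ \le\ \mu.$$
The expected time is $\Ot((\bar d+1)/\varepsilon^2)$. Interleaving independent executions, as in Lemma~\ref{lem:estimate}, makes this bound hold w.h.p. \qed

\subsection{Proof of Theorem~\ref{thm:vc}: Weighted Vertex Cover}\label{sec:vc}

\paragraph{Rounding.} Let $w_u$ be the weight of vertex $u$, and let $\beta:=\max_{uv\in E}\min\{w_u,w_v\}$. We can compute $\beta$ from the first entries of the lists. Every cover weighs at least $\beta$, and the vertices of weight at most $\beta$ form a cover. So $\beta\le\nu\le n\beta$, and capping all weights at $2n\beta$ does not change $\nu$. Put
$$\kappa:=\delta\beta/n\qquad\text{and}\qquad b_u:=\big\lceil\min\{w_u,2n\beta\}/\kappa\big\rceil.$$
The $b_u$ are positive integers, and they are at most $b_{\max}:=\lceil2n^2/\delta\rceil$. The lists remain sorted with respect to them. The minimum $b$-weight $\widehat\nu$ of a cover satisfies
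\begin{equation}\label{eq:vcround}
\nu\le\kappa\widehat\nu\le(1+\delta)\nu.
\end{equation}

\paragraph{The clocked graph.} The nodes are $(u,i)$ for $1\le i\le b_u$. For each edge $uv$ and each pair $(i,j)$ with $1\le i\le\overline{b_u}$ and $1\le j\le\overline{b_v}$, there is one clock of rate $1/\max\{\overline{b_u},\overline{b_v}\}$. We call $(u,i)$ and $(v,j)$ its \emph{ends}. Its matching is the single pair of its ends if both are nodes, and is empty otherwise. A node listens to the clocks of which it is an end. We stop at time $T:=(2/\delta)\ln(n^2b_{\max}/\delta)$.

A group consists of the clocks with a given end $(u,i)$ and a given value of $\overline{b_v}$ at the other end. All clocks of a group have the same rate. The relevant neighbors $v$ form an interval of the list of $u$, and binary search finds all these intervals in $\Ot(n)$ time. To draw a clock from a group, we draw $v$ from the interval and then draw $j$. So the clocked graph is accessible.

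Let $M$ be the set of pairs that are matched at time $T$.

\begin{claim}\label{cl:vc}
$(1-\delta)^2\,\widehat\nu/2\le\E|M|\le\widehat\nu$.
\end{claim}
\begin{proof}
Every pair of $M$ contains a node belonging to a vertex of a fixed optimal cover, so $|M|\le\widehat\nu$.

For the lower bound, fix an edge $uv$ with $\overline{b_u}\ge\overline{b_v}$ and a node $(v,j)$. Consider the condition that $(v,j)$ is free and more than $\delta b_u$ nodes of $u$ are free. Once this condition is false, it stays false. While it is true, the clocks that join $(v,j)$ to free nodes of $u$ have total rate more than $\delta b_u/\overline{b_u}>\delta/2$, and a ring of any of them makes it false. So it is true at time $T$ with probability at most $e^{-\delta T/2}=\delta/(n^2b_{\max})$.

By a union bound, with probability at least $1-\delta$ all of these conditions are false at time $T$. Then each edge $uv$ as above has either no free node at $v$ or at most $\delta b_u$ free nodes at $u$. Hence the vertices that have at least a $1-\delta$ fraction of their nodes matched form a cover, and $2|M|\ge(1-\delta)\widehat\nu$.
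\end{proof}

\paragraph{The estimator.} A heavy vertex may own many nodes that are almost never matched, and sampling them would waste trials. We therefore count each pair of $M$ at its lighter end.

Let $s_u:=\sum_{v\in N(u)}\overline{b_v}$, which we can compute from the interval lengths. Let $X_0$ consist of the nodes of the vertices $u$ with $b_u\le s_u$. We sample from $X_0$ using prefix sums. A node of $u$ that is matched to a node of $v$ passes the test if $(b_u,u)<(b_v,v)$ lexicographically. Exactly one node of each pair of $M$ passes. That node lies in $X_0$, because $b_u\le b_v\le s_u$. Thus $\sigma=\E|M|$.

Let $S:=\sum_{uv\in E}\min\{b_u,b_v\}$. Charging each edge to an endpoint in an optimal cover shows that $S\le\Delta\widehat\nu$. Moreover,
\begin{align*}
|X_0|&\le\sum_u\min\{b_u,s_u\}\le\sum_u\sum_{v\in N(u)}\min\{b_u,\overline{b_v}\}\le4S,\\
\sum_x\lambda(x)&\le\sum_u\sum_{v\in N(u)}\frac{\overline{b_u}\,\overline{b_v}}{\max\{\overline{b_u},\overline{b_v}\}}\le4S.
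\end{align*}
By Claim~\ref{cl:vc}, $B/\sigma=O(T\Delta)=\Ot(\Delta/\varepsilon)$. So Lemma~\ref{lem:estimate} yields $\widetilde\sigma$ in time $\Ot(\Delta/\varepsilon^3)$. Output $\widetilde\nu:=2\kappa\widetilde\sigma/(1-\delta)^3$. By (\ref{eq:vcround}) and Claim~\ref{cl:vc}, w.h.p.
$$\nu\ \le\ \widetilde\nu\ \le\ \frac{2(1+\delta)^2}{(1-\delta)^3}\,\nu\ \le\ \frac{2\nu}{1-5\delta}\ \le\ (2+\varepsilon)\nu.$$
This proves Theorem~\ref{thm:vc}. \qed

\medskip
To see that unsorted lists do not suffice, take $K_{n/2,n/2}$ with weight $n^2$ on the left and weight $1$ on the right. Choose two random disjoint edges $ab$ and $a'b'$, with $a$ and $a'$ on the left. Replace them by $aa'$ and $bb'$ in the same list positions. The optimum grows from $n/2$ to at least $n^2$, while each list entry changes with probability $O(1/n^2)$. So any constant-factor approximation needs $\Omega(n^2)$ queries.

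\section{The Final Algorithm for the Adjacency Matrix Model}\label{sec:matrix}

A weight matrix is also an adjacency list representation of the complete graph, with weight zero on the non-edges. Theorem~\ref{thm:add} therefore gives time $\Ot(n/\varepsilon^2)$ directly. To remove the logarithmic factors, we share ranks among even more edges, so that a trial can write down all of its rings.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Identify $V$ with $\mathbb Z_n$. Define $H$, $T$, the rounded weights and the nodes as in Section~\ref{sec:add}. For each $c\in\mathbb Z_n$, use one clock of rate one with
$$M_c:=\bigcup_{u\ne v,\ u+v=c}M_{uv}.$$
The pairs $\{u,v\}$ with $u+v=c$ are disjoint, so $M_c$ is a matching. Every node listens to all $n$ clocks. One matrix query determines $p_c(u,i)$. With $v=c-u$, it is $(v,a_{uv}+1-i)$ if $v\ne u$ and $i\le a_{uv}$, and it is $\bot$ otherwise.

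A ring of $c$ has the same effect as processing its disjoint pairs $uv$ one after another. Each pair is processed before time $T$ with probability $1-\delta$. So the proof of Corollary~\ref{cor:value} applies, and (\ref{eq:add}) holds for the probability $p$ that a uniform node is matched.

A trial first stores all the rings in an array, in order of time. This takes $O(nT)$ expected time. It then runs the oracle on a uniform node. Each call scans a prefix of the array, with constant time per inspection. By Theorem~\ref{thm:query}, the expected number of inspections is at most $nT$.

Run $\lceil2/\delta^2\rceil$ trials, and let $\widetilde p$ be the fraction that succeed. By Chebyshev's inequality, $|\widetilde p-p|\le\delta$ with probability at least $7/8$. In that case $(\widetilde p-\delta)n/2$ is a $(2,\varepsilon n)$-approximation, as in Section~\ref{sec:add}. The expected total time is $O(nT/\delta^2)=O(n\varepsilon^{-2}\log(2/\varepsilon))$. Aborting at eight times this bound adds at most $1/8$ to the failure probability.
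\end{proof}

\appendix

\section{Implementation Details}\label{app:impl}

This appendix proves Lemma~\ref{lem:impl}. Write $\lambda(\Gamma)$ for the total rate of a group $\Gamma$. When a clock $c\in\Gamma$ is understood, $\Gamma'$ denotes its other group.

\paragraph{The data structure.} Each group $\Gamma$ has a \emph{frontier} $\tau_\Gamma$, initially zero, and a list of recorded rings, initially empty. These are created when the group is first touched, and they are found through a search tree on the group names. Each list is linked in order of time, with a balanced tree to support insertions. There are two operations.
\begin{itemize}
\item $\Step(\Gamma)$: Increase $\tau_\Gamma$ by an exponential random variable of rate $\lambda(\Gamma)$. Draw $c\in\Gamma$ with probability $\lambda_c/\lambda(\Gamma)$. If the new $\tau_\Gamma$ exceeds $\tau_{\Gamma'}$, record the ring $(c,\tau_\Gamma)$ in the lists of both $\Gamma$ and $\Gamma'$. Otherwise record nothing, since the rings of $c$ up to that time are already decided.
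\item $\Next(\Gamma,s)$, where $s$ is zero or the time of a ring previously returned for $\Gamma$: While $\tau_\Gamma<T$ and the list of $\Gamma$ has no ring in $(s,\tau_\Gamma]$, call $\Step(\Gamma)$. Then return the first listed ring in $(s,T)$, or report that there is none.
\end{itemize}
A call of $\Mate$ at node $x$ enumerates its rings by merging the outputs of $\Next$ for the $O(\log n)$ groups of $x$. Write $Q=Q(x,T)$ for the cost of the initial call. There are at most $1+Q$ calls of $\Mate$, and hence $O((1+Q)\log n)$ calls of $\Next$. Each call of $\Mate$ keeps a pointer into each of its lists, so all work outside $\Step$ takes $\Ot(1+Q)$ time.

\paragraph{Correctness.} We couple the data structure with rings that are drawn in advance. For each clock $c$, draw a \emph{true} Poisson process $R_c$ of rate $\lambda_c$ on $(0,\infty)$. For each of the two groups $\Gamma\ni c$, also draw a \emph{spare} process $R_{c,\Gamma}$ of the same rate. All of these processes are independent.

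In the coupled version, $\Step(\Gamma)$ moves $\tau_\Gamma$ to the first point of
$$\bigcup_{c\in\Gamma}\Big(\big(R_{c,\Gamma}\cap(\tau_\Gamma,\tau_{\Gamma'}]\big)\ \cup\ \big(R_c\cap(\max\{\tau_\Gamma,\tau_{\Gamma'}\},\infty)\big)\Big),$$
and it takes $c$ to be the clock of that point. So it records a ring exactly when the point is a true one. Induction on the number of steps, with the memoryless property of Poisson processes, gives two invariants.
\begin{enumerate}
\item The recorded rings of $c$ are exactly the points of $R_c$ up to $\max\{\tau_\Gamma,\tau_{\Gamma'}\}$.
\item Given the history, the parts of the processes $R_c$ after $\max\{\tau_\Gamma,\tau_{\Gamma'}\}$ and the parts of the processes $R_{c,\Gamma}$ after $\tau_\Gamma$ are independent Poisson processes with their original rates.
\end{enumerate}
By the second invariant, each $c\in\Gamma$ contributes to the union above an independent Poisson process of rate $\lambda_c$ on $(\tau_\Gamma,\infty)$. Hence the coupled $\Step$ has the same distribution as the real one. By the first invariant, $\Next(\Gamma,s)$ returns the first true ring of $\Gamma$ in $(s,T)$. The simulation therefore runs Algorithm~\ref{alg:oracle} exactly on the rings $(R_c)_{c\in C}$.

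\paragraph{Running time.} It remains to bound the time spent in $\Step$. Let $N=\poly(n)$ be at least $n$, $\Lambda T$, the number of groups, and a large constant.

Fix a group $\Gamma$, and merge its true points with its own spare points. Both kinds occur at total rate $\lambda(\Gamma)$, so each point of the merged sequence is spare independently with probability $1/2$. In a call of $\Next(\Gamma,s)$, every step but the last lands on a spare point that comes before both $T$ and the first true ring after $s$. These points lie in a single run of consecutive spare points.

Let $Z$ be the total number of true and spare points before time $T$. It is Poisson with mean $3\Lambda T\le3N$. Call the outcome \emph{bad} if $Z>N^2$, or if some group has a run of at least $20\log_2N$ spare points that starts before $T$. The merged sequences of all groups contain $4\Lambda T\le4N$ points before $T$ in expectation. So a bad outcome has probability $O(N^{-19})$.

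If the outcome is not bad, each call of $\Next$ makes $O(\log N)$ steps, and each step takes $\polylog n$ time. These steps cost $\Ot(1+Q)$ in total.

In every outcome there are at most $Z+N$ steps, since each point is reached at most once and each frontier passes $T$ at most once. Together they take at most $(Z+N)^2\polylog n$ time. By the Cauchy--Schwarz inequality, the steps made in bad outcomes contribute at most
$$\sqrt{\E[(Z+N)^4]\cdot O(N^{-19})}\cdot\polylog n=O(1)$$
to the expected time. The total expected time is thus $\Ot(1+\E[Q])$. \qed

\end{document}
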